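\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[round]{natbib}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\Prob}{\mathrm{Prob}}
\newtheorem{result}{Result}
\numberwithin{equation}{section}

\title{Which logarithms does the four-fifths law allow\\ in multifractal scaling?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been argued that the four-fifths law fixes a square root of a logarithm in the multifractal probability, and so excludes logarithms from all structure functions. We show that it excludes them only at order three, and we determine which powers of the logarithm can occur at other orders. They all occur in scale-invariant cascades which obey the law exactly and have the same exponents as the usual multiplicative model. We also derive the general form of the multifractal probability from real moments alone, with no cascade hypothesis, and find the finest resolution at which this form is guaranteed.
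\end{abstract}

\section{Introduction}
\label{sec:intro}

The anomalous scaling of turbulent velocity increments is usually described in one of two languages, both presented by \citet{F95}. In the first, the dissipation at scale $\ell$ is a product of random multipliers, one for each step of a cascade that starts at the integral scale $\ell_0$. In the second, due to \citet{PF85}, the non-dimensional amplitude $v_\ell$ of an increment equals $(\ell/\ell_0)^h$ with a probability $(\ell/\ell_0)^{3-D(h)}\ud\mu(h)$. The structure functions are then
\begin{equation}\label{PF}
 S_p(\ell)\equiv\langle v_\ell^p\rangle=\int\ud\mu(h)\,\ue^{-L[ph+3-D(h)]},\qquad L\equiv\ln(\ell_0/\ell),
\end{equation}
and their exponents are $\zeta_p=\inf_h[ph+3-D(h)]$.

If the weight $\mu$ is smooth and does not depend on $\ell$, Laplace's method produces a factor $L^{-1/2}$ in (\ref{PF}). At $p=3$ this conflicts with the four-fifths law of \citet{K41}. \citet[henceforth FMMY]{FMMY05} removed the conflict for independent, identically distributed multipliers. They observed that, by the refined large-deviations theory of \citet{BR60}, the probability in that model is really
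\begin{equation}\label{FMMY}
 P_\ell(\ud h)\propto L^{1/2}\,(\ell/\ell_0)^{3-D(h)}\,\ud\mu(h).
\end{equation}
They went on to argue that the four-fifths law imposes (\ref{FMMY}) on multifractal theory in general, so that no structure function can have a logarithmic factor. The form (\ref{FMMY}) has since been adopted in the review of \citet{BMV08}.

The general argument assumes tacitly that the weight is a function of $\ell$ times a function of $h$. The four-fifths law, however, probes only the value of $h$ that dominates at $p=3$. This leaves two questions. For which amplitudes $A_p>0$ and powers $\theta_p$ can one have
\begin{equation}\label{S}
 S_p(\ell)=A_p\,(\ell/\ell_0)^{\zeta_p}\,L^{\theta_p}\,[1+o(1)]\qquad(\ell\to0)\,?
\end{equation}
And what then replaces (\ref{FMMY})? Logarithms are easy to insert if the statistics may be adjusted scale by scale. The issue is whether they can arise when the rules of the cascade are the same at all scales.

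We find that they can, and that there are only two restrictions. When (\ref{S}) holds locally uniformly in $p$, the functions $A$ and $\theta$ must be continuous, with the modulus of continuity of $\theta$ being $o(1/|\ln\delta|)$ at distance $\delta$. At $p=0$ and $p=3$ they must have the values fixed by normalization and by the four-fifths law. Every such pair is realized by a scale-invariant cascade. We may also prescribe the law of a single multiplier, and require any $K$ multipliers to be independent, with $K$ as large as we wish.

In \S\,\ref{sec:model} we define scale-invariant cascades and solve an example which has the She--L\'ev\^eque exponents and a logarithm at every order other than $0$ and $3$. In \S\,\ref{sec:rld} we derive the restriction on $\theta$ and the general form of (\ref{FMMY}), and we find how finely the structure functions determine the probability. In \S\,\ref{sec:all} we construct cascades with prescribed $A$ and $\theta$. In \S\,\ref{sec:end} we draw the consequences for the multifractal formalism and discuss related work. The letters $c$ and $C$ denote positive constants which may change from line to line.

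\section{A multiplicative model with memory}
\label{sec:model}

At the scale $\ell=2^{-n}\ell_0$ we write the local dissipation as $\varepsilon_\ell=\varepsilon W_1\cdots W_n$, with $W_i>0$. Measuring velocities in units of $(\varepsilon\ell_0)^{1/3}$, we put
\begin{equation}
 v_\ell=(2^{-n}W_1\cdots W_n)^{1/3},\qquad L=n\ln2 .
\end{equation}
We speak of a \emph{scale-invariant cascade} when the sequence $(W_i)$ is stationary in $i$ and
\begin{equation}\label{mart}
 \langle W_{n+1}\,|\,W_1,\dots,W_n\rangle=1\qquad(n\ge0).
\end{equation}
Stationarity is the hypothesis of self-similar multipliers of \citet{K62}. Condition (\ref{mart}) says that each eddy, whatever its history, passes on its flux in the mean. A model in space is obtained by repeatedly dividing cubes into eight, each daughter drawing its multiplier from the conditional law given the multipliers of its ancestors.

By (\ref{mart}), $S_3=\ell/\ell_0$ exactly. As in FMMY, this is how the four-fifths law is expressed in a cascade. The signed law holds too if the longitudinal increment is modelled, following \citet{K62}, as $V(\ell\varepsilon_\ell)^{1/3}$, with an independent factor $V$ such that $\langle V\rangle=0$ and $\langle V^3\rangle=-4/5$. When the multipliers are independent, $S_p=(\ell/\ell_0)^{\zeta_p}$ with
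\begin{equation}\label{zeta}
 \zeta_p=p/3-\log_2\langle W^{p/3}\rangle .
\end{equation}

In the log-Poisson cascade \citep{D94,SW95}, the dissipation is amplified by $2^{2/3}$ at each step and reduced by a factor $2/3$ for each of a random number of defects. Let us give the defects a delayed outcome. At each step $i\in\mathbb Z$ a Poisson number of defects, of mean $a_0=4\ln2$, is born. Each contributes a factor $5/6$ to $W_i$. After a random delay $\tau\ge1$ it contributes to $W_{i+\tau}$ a factor $6/5$ or $4/5$, with equal probabilities. Its total effect is thus $1$ or $2/3$. All births, delays and outcomes are independent, and each $W_i$ also contains the factor $2^{2/3}$.

This sequence is stationary. The factors due to births at step $i$ are independent of the past and their product has mean $\ue^{-a_0/6}=2^{-2/3}$, while each outcome has conditional mean one. Hence (\ref{mart}) holds.

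Three independent Poisson populations affect $W_1\cdots W_n$. The mean number of defects born in steps $1,\dots,n$ and decided later is $a_0\bar\tau_n$, where
\[
 \bar\tau_n=\sum_{k=1}^n\Prob(\tau\ge k)=\langle\min(\tau,n)\rangle .
\]
The mean number born earlier and decided in these steps is the same. The mean number both born and decided in them is $a_0(n-\bar\tau_n)$. With $q=p/3$, $x=(5/6)^q$ and $y=\frac12[(6/5)^q+(4/5)^q]$, we obtain
\[
 \ln\langle(W_1\cdots W_n)^q\rangle=\tfrac23qn\ln2+a_0(n-\bar\tau_n)(xy-1)+a_0\bar\tau_n(x+y-2).
\]
Since $xy=\frac12[1+(2/3)^q]$, this reads
\begin{equation}\label{SL}
 S_p=(\ell/\ell_0)^{\zeta_p}\,\ue^{\theta_p\bar\tau_n},\qquad
 \zeta_p=\frac p9+2-2\Big(\frac23\Big)^{p/3},
\end{equation}
\begin{equation}\label{thetaSL}
 \theta_p=4\ln2\,\Big[1-\Big(\frac56\Big)^{p/3}\Big]
 \Big[\frac12\Big(\frac65\Big)^{p/3}+\frac12\Big(\frac45\Big)^{p/3}-1\Big].
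\end{equation}
The exponents are those of \citet{SL94}, whatever the law of the delay. The function $\theta_p$ vanishes only at $p=0$ and $p=3$. At all other orders the scaling is asymptotically a pure power law if and only if the mean delay is finite.

For $\Prob(\tau\ge k)=1/k$ we have $\bar\tau_n=\ln n+\mathrm{const}+o(1)$. Then (\ref{S}) holds with the power (\ref{thetaSL}); for instance $\theta_6=(11/225)\ln2$. Scale invariance and the four-fifths law together therefore do not exclude logarithms.

\section{Refined large deviations without independence}
\label{sec:rld}

In this section no cascade is assumed. We are given positive random variables $v_\ell$, where $L$ tends to infinity either continuously or through the multiples of $\ln2$. We suppose that, on an open interval $U$ of orders, $S_p$ is finite and
\begin{equation}\label{lead}
 -\frac{\ln S_p}{L}\to\zeta_p,\qquad \zeta\in C^2(U),\qquad\sigma_p^2\equiv-\zeta_p''>0 .
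\end{equation}
The convergence is locally uniform, because $\ln S_p$ is convex in $p$.

Let $P_\ell$ be the law of the finite-scale exponent $H=-(\ln v_\ell)/L$. Put $h_p=\zeta_p'$ and $I(h_p)\equiv3-D(h_p)=\zeta_p-ph_p$. Then $I'(h_p)=-p$ and $I''(h_p)=\sigma_p^{-2}$, so that, as $h\to h_p$,
\begin{equation}\label{quad}
 L[ph+I(h)-\zeta_p]=\frac{y^2}{2\sigma_p^2}[1+o(1)],\qquad y=\sqrt L\,(h-h_p).
\end{equation}
We define the scale-dependent weight, the compensated structure function and the tilted probability by
\[
 \mu_\ell(\ud h)=\ue^{LI(h)}P_\ell(\ud h),\qquad R_p=\ue^{L\zeta_p}S_p,\qquad
 Q_p(\ud h)=\ue^{-Lph}P_\ell(\ud h)/S_p .
\]
On the range of $h_p$ they are related by the identity
\begin{equation}\label{tilt}
 \mu_\ell(\ud h)=R_p\,\ue^{L[ph+I(h)-\zeta_p]}\,Q_p(\ud h).
\end{equation}
We call a function \emph{regular} if on each compact set its modulus of continuity $\omega$ obeys the Dini--Lipschitz condition $\omega(\delta)\ln\delta\to0$ as $\delta\to0$. Every H\"older continuous function is regular.

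\paragraph{The restriction on the logarithms.}
Suppose that (\ref{S}) holds locally uniformly on $U$, that is,
\begin{equation}\label{f}
 f(p)\equiv\ln R_p=\ln A_p+\theta_p\ln L+o(1).
\end{equation}
Subtract the same relation at a fixed large $L_1$ and divide by $\ln(L/L_1)$. This exhibits $\theta$ as a locally uniform limit of continuous functions. So $\theta$ is continuous, and by (\ref{f}) so is $\ln A$.

On a compact interval we now have $|f|\le C\ln L$. Convexity of $\ln S_p$ gives $f''\ge-CL$, whence
\[
 \pm L^{-1/2}f'(p)\le f(p\pm L^{-1/2})-f(p)+C\le C\ln L .
\]
Thus $f(p)-f(p')\to0$ uniformly for $|p-p'|\le1/L$. By (\ref{f}), the modulus of continuity of $\theta$ satisfies $\omega(1/L)\ln L\to0$, which means that $\theta$ is regular.

\paragraph{From the moments to the probability.}
Continue to assume (\ref{S}), and let $Y=\sqrt L(H-h_p)$. Since $\theta$ is regular, for each real $t$
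\[
 \int\ue^{-tY}\ud Q_p=\ue^{t\sqrt L\,h_p}\,\frac{S_{p+t/\sqrt L}}{S_p}=\ue^{\sigma_p^2t^2/2}+o(1).
\]
Convergence of moment generating functions on a real neighbourhood of the origin implies convergence in law \citep{C42}. Under $Q_p$, the variable $Y$ is therefore asymptotically centred Gaussian with variance $\sigma_p^2$. The argument also applies when $p$ depends on $L$ and converges in $U$, so the conclusion is locally uniform. In (\ref{tilt}), the exponential cancels the Gaussian factor by (\ref{quad}). Hence, for $\Delta=a/\sqrt L$ with any fixed $a>0$,
\begin{equation}\label{P}
 \frac{\mu_\ell\big([h_p,h_p+\Delta)\big)}{\Delta}
 =\frac{A_p}{\sqrt{2\pi}\,\sigma_p}\,L^{1/2+\theta_p}\,[1+o(1)].
\end{equation}

\paragraph{From the probability to the moments.}
Conversely, let $A>0$ be continuous, let $\theta$ be regular, and suppose that (\ref{P}) holds locally uniformly for each $a$. Fix a small $\eta>0$. By Markov's inequality and (\ref{lead}),
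\[
 Q_p(|H-h_p|>\eta)\le\ue^{-Lt\eta}\sum_\pm\ue^{\pm Lth_p}\frac{S_{p\pm t}}{S_p}
 \le2\,\ue^{-L[t\eta-Ct^2+o(1)]},
\]
which tends to zero for small fixed $t>0$. So (\ref{tilt}) gives
\[
 R_p[1+o(1)]=\int_{|h-h_p|\le\eta}\ue^{-L[ph+I(h)-\zeta_p]}\mu_\ell(\ud h).
\]
Cover the domain by the windows $ka\le y<(k+1)a$. If the $k$th window starts at $h_{p'}$, then
\[
 |\theta_{p'}-\theta_p|\ln L\le(1+C|k|a)\,\omega(L^{-1/2})\ln L=(1+|k|a)\,o(1).
\]
Its weight is thus $aA_pL^{\theta_p}/(\sqrt{2\pi}\sigma_p)$ times a factor which tends to one for fixed $k$ and is at most $C\ue^{|k|a}$ for all $k$. The integrand is at most $\ue^{-cy^2}$. By dominated convergence, all limit points of $R_p/(A_pL^{\theta_p})$ lie between the lower and upper Riemann sums, of mesh $a$, of a Gaussian probability density. Letting $a\to0$ gives (\ref{S}), and all the estimates are locally uniform. We have proved the following.

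\begin{result}\label{r1}
Assume (\ref{lead}). If (\ref{S}) holds locally uniformly on $U$, then $A$ is continuous and $\theta$ is regular. For such $A$ and $\theta$, (\ref{S}) holds locally uniformly if and only if (\ref{P}) does, for $\Delta=a/\sqrt L$ and every $a>0$.
\end{result}

\paragraph{Narrower windows.}
Some averaging over $h$ is unavoidable in (\ref{P}), since $P_\ell$ may be discrete. The amount needed depends on the accuracy of the scaling law. Fix $p$, and suppose that uniformly for \emph{real} $t$ near $p$
\begin{equation}\label{rem}
 S_t=\ue^{\Gamma(t)}[1+O(\epsilon)],\qquad\Gamma(t)=-L\zeta_t+b_L(t),\qquad\epsilon=\epsilon(L)\to0 .
\end{equation}
Here $\zeta$ and $b_L$ are real on the real axis and analytic in a fixed complex disc about $p$, in which $b_L=o(\sqrt L)$ uniformly. For instance, $b_L$ may be $\ln A+\theta\ln L$ with analytic $A$ and $\theta$, followed by finitely many terms in inverse powers of $L$. The logarithmic example of \S\,\ref{sec:model} satisfies (\ref{rem}) with no remainder. We put
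\[
 \lambda=\min\{\ln(1/\epsilon),L\}.
\]

We first extend (\ref{rem}) off the real axis. In a smaller disc, Cauchy's estimates give $\Gamma'',\Gamma'''=O(L)$, together with $\Gamma'(p)=-Lh_p+o(\sqrt L)$ and $\Gamma''(p)=L\sigma_p^2+o(\sqrt L)$. Since $\Gamma'(t)$ is real, $\mathrm{Re}\,\Gamma(t+\ui s)\ge\Gamma(t)-CLs^2$. Also $|S_{t+\ui s}|\le S_t$. The analytic function $E(z)=S_z\ue^{-\Gamma(z)}-1$ thus obeys $|E(t+\ui s)|\le3\ue^{CLs^2}$.

Take the upper or lower half-disc of centre $p$ and radius $\rho=c_0\sqrt{\lambda/L}$, with $c_0$ small and fixed. On its arc $|E|\le3\ue^{\lambda/2}$, and on its diameter $|E|\le C\ue^{-\lambda}$. The harmonic measure of the arc seen from $p+\ui s$ is $(4/\pi)\arctan(|s|/\rho)$, which is less than $1/2$ for $|s|\le T\equiv\rho/3$. As $\ln|E|$ is subharmonic, we get the two-constants estimate
\begin{equation}
 |E(p+\ui s)|\le C\ue^{-\lambda/4}\qquad(|s|\le T).
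\end{equation}

Now let $X=L(H-h_p)$. Its characteristic function under $Q_p$ is, uniformly for $|s|\le T$,
\[
 \chi(s)\equiv\int\ue^{-\ui sX}\ud Q_p=\ue^{\Gamma(p+\ui s)-\Gamma(p)+\ui sLh_p}\,[1+o(1)].
\]
Taylor's formula shows that $|\chi(s)|\le2\ue^{-L\sigma_p^2s^2/4}$ in this range if $c_0$ is small enough, and that $\chi(s/\sqrt L)\to\ue^{-\sigma_p^2s^2/2}$ for fixed $s$. By dominated convergence,
\begin{equation}\label{L1}
 \int_{-T}^T\big|\chi(s)-\ue^{-L\sigma_p^2s^2/2}\big|\,\ud s=o(L^{-1/2}).
\end{equation}

To invert this we use Selberg's functions \citep[see][]{V85}. For any bounded interval $B$ there are continuous integrable functions $F_-\le\mathbf 1_B\le F_+$ whose Fourier transforms vanish outside $[-T,T]$ and for which $\int|F_\pm-\mathbf 1_B|\,\ud x=2\pi/T$. By Parseval's formula and (\ref{L1}), the means of $F_\pm(X)$ differ from their Gaussian values by $(|B|+2\pi/T)\,o(L^{-1/2})$. The Gaussian density is $O(L^{-1/2})$. Hence, uniformly in $B$,
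\begin{equation}\label{LLT}
 Q_p(X\in B)=\int_B\frac{\ue^{-x^2/(2L\sigma_p^2)}}{\sqrt{2\pi L}\,\sigma_p}\,\ud x
 +\frac{o(1)\,|B|+O(1/T)}{\sqrt L}.
\end{equation}

Let $0<\Delta\le L^{-1/2}$. For $0\le X<L\Delta$ the exponential in (\ref{tilt}) equals $\ue^{X^2/(2L\sigma_p^2)}[1+o(1)]$. The function $\ue^{x^2/(2L\sigma_p^2)}$ is increasing and bounded on this range, so it is a superposition, of bounded total mass, of indicators of subintervals. Applying (\ref{LLT}) to each of them gives
\begin{equation}\label{fine}
 \frac{\mu_\ell\big([h_p,h_p+\Delta)\big)}{\Delta}
 =\frac{\ue^{b_L(p)}\sqrt L}{\sqrt{2\pi}\,\sigma_p}
 \Big[1+o(1)+O\Big(\frac{\Delta_\star}{\Delta}\Big)\Big],\qquad
 \Delta_\star=\frac1{\sqrt{L\lambda}} .
\end{equation}

Suppose in addition that $p>0$ and that $\epsilon=O(\ell^{c})$ for some $c>0$, so that $T$ is bounded below. We have
\[
 \Prob(H\le h_p)=R_p\,\ue^{-LI(h_p)}\int_{X\le0}\ue^{pX}\ud Q_p .
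\]
By (\ref{LLT}), each unit interval has $Q_p$-probability at most $C/\sqrt L$, and $[-w,0]$ has probability at least $c/\sqrt L$ for a large fixed $w$. Therefore
\begin{equation}\label{tail}
 \Prob\big(v_\ell\ge(\ell/\ell_0)^{h_p}\big)\asymp\ue^{b_L(p)}\,L^{-1/2}\,(\ell/\ell_0)^{3-D(h_p)},
\end{equation}
where $\asymp$ means that the ratio stays between positive constants.

Neither statement can be improved. Given $\epsilon\ge\ue^{-L}$, consider the log-normal exponents $\zeta_t=h_0t-\sigma^2t^2/2$. Let $LH$ take the values $x\in Lh_p+d\,\mathbb Z$, where $d=\sigma\sqrt{L/\lambda}$, with probabilities proportional to $\exp[-(x-Lh_0)^2/(2\sigma^2L)]$. Completing the square and using Poisson summation, we find for all real $t$
\[
 S_t=\ue^{-L\zeta_t}\big[1+O(\ue^{-2\pi^2\lambda})\big],\qquad
 \mu_\ell(\{h_p\})=\frac{d}{\sqrt{2\pi L}\,\sigma}[1+o(1)].
\]
So (\ref{rem}) holds with $b_L=0$. Yet for $\Delta\le\sigma\Delta_\star/2$ this single atom carries asymptotically at least twice the weight given by the leading term of (\ref{fine}). Its probability is of order $d$ times the right-hand side of (\ref{tail}), and $d$ is unbounded unless $\epsilon$ is bounded by a power of $\ell$. For $\epsilon<\ue^{-L}$ we have $\Delta_\star=1/L$. This limit is met by the ordinary log-Poisson cascade, which has no remainder and confines $H$ to a lattice of mesh proportional to $1/L$.

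\begin{result}\label{r2}
Under (\ref{rem}), the weight obeys (\ref{fine}) for $0<\Delta\le L^{-1/2}$, and the order of the resolution $\Delta_\star$ is optimal. If $p>0$ and the remainder is bounded by a power of $\ell$, the unsmoothed probability obeys (\ref{tail}). No weaker bound on the remainder implies (\ref{tail}).
\end{result}

\section{Scale-invariant cascades with prescribed logs}
\label{sec:all}

We now show that the restrictions found so far are the only ones. Let $\nu$ be the law of a multiplier $W>0$ of unit mean, with $\langle W^q\rangle$ finite for all real $q$ and with at least three points in its support. Fix an integer $K\ge1$. We shall build blocks of multipliers whose dependence cancels from the product over a whole block, but not from the product over an unfinished one. Interleaving many sequences of blocks leaves more and more of them unfinished as $n$ grows, and this will produce the logarithm. Throughout, $q=p/3$.

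\paragraph{Two auxiliary functions.}
Cut $(0,\infty)$, at two points which are not atoms of $\nu$, into consecutive intervals $\Omega_1,\Omega_2,\Omega_3$ of positive probability. There is a non-zero function $g$, constant on each of them, with $|g|\le1$ and $\langle g(W)\rangle=\langle Wg(W)\rangle=0$; indeed these are two linear conditions on three numbers. Define
\begin{equation}
 G(q)=\frac{\langle W^qg(W)\rangle}{\langle W^q\rangle},\qquad
 u(q)=\frac{\langle W^q\mathbf 1_{\Omega_3}(W)\rangle}{\langle W^q\rangle}.
\end{equation}
Both are analytic, with $|G|\le1$ and $0<u<1$. Moreover $u'>0$, since $u'$ is the covariance of $\mathbf 1_{\Omega_3}(W)$ and $\ln W$ under the law weighted by $W^q$.

Since $g$ changes sign at most twice, there is a polynomial $\Pi$ of degree at most two, whose roots are logarithms of cut points, with $g(w)\Pi(\ln w)\ge0$. Then $\Pi(\ud/\ud q)\langle W^qg(W)\rangle>0$ for all $q$. By Rolle's theorem each linear factor of $\Pi(\ud/\ud q)$ removes at most one real zero, counted with multiplicity. Hence $0$ and $1$ are the only real zeros of $G$, and they are simple. Writing $\|q\|$ for the distance from $q$ to $\{0,1\}$, we have on every compact set
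\begin{equation}\label{Glow}
 |G(q)|\ge c\,\|q\| .
\end{equation}

\paragraph{Blocks and strands.}
Let $m\ge1$, $r=K+m+2$ and $\Phi:[0,1]\to[-\frac14,\frac14]$. A \emph{block} is a random vector $(w_1,\dots,w_r)$ whose density with respect to $\nu^{\otimes r}$ is
\begin{equation}\label{block}
 1+\Xi\,[g(w_{r-1})-g(w_r)],\qquad\Xi=\Phi(\hat u)\,g(w_1)\cdots g(w_K).
\end{equation}
Here $\hat u$ is the fraction of $w_{K+1},\dots,w_{K+m}$ lying in $\Omega_3$.

The perturbation in (\ref{block}) disappears on integrating over any one of the first $K$ entries, or over both of the last two. Thus (\ref{block}) is a probability density, and any $K$ entries are independent with law $\nu$. The conditional density of $w_i$ given its predecessors has the form $1+ag(w_i)$. Indeed $a=0$ for $i\le r-2$, $a=\Xi$ for $i=r-1$, and $a=-\Xi/[1+\Xi g(w_{r-1})]$ for $i=r$. Each entry therefore has conditional mean one.

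Take the $q$th moment of the product of some consecutive entries, and divide it by its value for independent entries. The ratio is one if $w_1$ is left out, or if both $w_{r-1}$ and $w_r$ are left out. It is also one for the whole block, because the two terms in the bracket cancel. The only remaining case is $w_1,\dots,w_{r-1}$, for which the ratio is
\[
 1+\bar\Phi(u(q))\,G(q)^{K+1},\qquad
 \bar\Phi(u)=\sum_{i=0}^m\binom mi u^i(1-u)^{m-i}\,\Phi(i/m).
\]
The function $\bar\Phi$ is the Bernstein polynomial of $\Phi$.

A \emph{strand} is a concatenation of independent blocks of the same law, read from a uniformly random position (its phase) in the first block. It is a stationary sequence. For its first $N$ terms, the exceptional case occurs precisely when $N\ge r-1$ and the $N$th term has position $r-1$ in its block. The latter event has probability $1/r$. The moment ratio for these $N$ terms is thus
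\begin{equation}\label{t}
 1+t(q)\,\mathbf 1\{N\ge r-1\},\qquad t(q)=\frac1r\,\bar\Phi(u(q))\,G(q)^{K+1}.
\end{equation}

\paragraph{Interleaving.}
Take independent strands $j=1,2,\dots$, with $m_j=\lceil\sqrt j\,\rceil$, $r_j=K+m_j+2$ and functions $\Phi_j$ to be chosen below. At each step of the cascade, draw an independent label, equal to $j$ with probability
\[
 \beta_j=\gamma\,(r_j-1)/j^2,
\]
where $\gamma$ normalizes the sum. The multiplier at this step is the first unused term of the strand with that label.

Each step shifts one of the independent stationary strands, so $(W_i)$ is stationary. Conditioning on the labels and phases shows that (\ref{mart}) holds, and that any $K$ multipliers are independent with law $\nu$. Let $N_j$ be the number of times the label $j$ occurs in $n$ steps. With $\zeta_p$ given by (\ref{zeta}), formula (\ref{t}) yields the exact expression
\begin{equation}\label{prod}
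 R_{3q}=\frac{\langle(W_1\cdots W_n)^q\rangle}{\langle W^q\rangle^n}
 =\Big\langle\prod_j\big[1+t_j(q)\mathbf 1\{N_j\ge r_j-1\}\big]\Big\rangle .
\end{equation}

We claim that, uniformly on any set of $q$ where $|\ln(1+t_j)|\le C/j$ for all $j$,
\begin{equation}\label{sum}
 \ln R_{3q}=\sum_{j<J}\ln[1+t_j(q)]+o(1),\qquad J=\sqrt{\gamma n}.
\end{equation}
The variable $N_j$ is binomial with mean $(r_j-1)J^2/j^2$. Fix $0<\eta<1/2$. For $j\le(1-\eta)J$ this mean is at least $\sqrt J$, and Chernoff's bound gives $\Prob(N_j<r_j-1)\le\exp(-c_\eta\sqrt J)$. For $j\ge(1+\eta)J$ it gives $\Prob(N_j\ge r_j-1)\le\exp(-c_\eta\sqrt j)$. The union of all these events has a probability smaller than any inverse power of $n$.

Outside this union, the logarithm of the product in (\ref{prod}) differs from the sum in (\ref{sum}) by $O(\eta)+o(1)$. In all cases only indices $j\le n^2$ contribute, since $N_j\le n$; so the product lies between $n^{-C}$ and $n^{C}$. The exceptional events are therefore negligible in (\ref{prod}), and letting $\eta\to0$ proves (\ref{sum}).

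\paragraph{What one strand can contribute.}
Put $\alpha=1/(12K+24)$. We claim that for each integer $M\ge0$ there is a $j_0(M)$ with the following property. Let $j\ge j_0(M)$, and let $\psi(q)$ have Lipschitz constant at most $j^\alpha$ and vanish at $0$, at $1$ and outside $[-M,M]$. Then $\Phi_j$ can be chosen so that
\begin{equation}\label{approx}
 \big|\ln[1+t_j(q)]-\psi(q)/j\big|\le j^{-1-\alpha}\qquad\text{for all real }q .
\end{equation}
For $M=0$ take $\Phi_j=0$ and $j_0(0)=1$. Otherwise let $\delta=j^{-3\alpha}$, and let $\kappa(q)$ equal $0$ for $\|q\|\le\delta$, equal $1$ for $\|q\|\ge2\delta$, and be linear in $\|q\|$ in between. Since $|\psi|\le j^\alpha\|q\|$, the function $\kappa\psi$ has Lipschitz constant at most $3j^\alpha$ and differs from $\psi$ by at most $2j^{-2\alpha}$. Define
\begin{equation}\label{Phi}
 \Phi_j(u(q))=\frac{r_j\,\kappa(q)\psi(q)}{j\,G(q)^{K+1}},
\end{equation}
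with $\Phi_j=0$ where $\kappa=0$ and outside $u([-M,M])$.

In the next estimates the constants may depend on $M$. By (\ref{Glow}) and $u'>0$, both the supremum of $|\Phi_j|$ and its Lipschitz constant are at most
\[
 Cj^{\alpha-1/2}\delta^{-K-1}=Cj^{-1/4-2\alpha}.
\]
In particular $|\Phi_j|\le1/4$ for large $j$. A binomial proportion out of $m_j$ trials has standard deviation at most $1/(2\sqrt{m_j})$, so $|\bar\Phi_j-\Phi_j|\le Cj^{-1/2-2\alpha}$ on $[0,1]$. From (\ref{t}) and (\ref{Phi}) we get $|t_j-\psi/j|\le Cj^{-1-2\alpha}$. As $t_j^2\le Cj^{2\alpha-2}$, (\ref{approx}) follows for large $j$.

\paragraph{Choosing all the strands.}
Let $U$ now be any open set of orders. On $U$ let $A>0$ be continuous and $\theta$ regular, with
\begin{equation}\label{03}
 A_p=1,\quad\theta_p=0\qquad\text{for }p\in U\cap\{0,3\}.
\end{equation}
Since $L=J^2\ln2/\gamma$, we want the sum in (\ref{sum}) to approach
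\[
 F(J,q)=\ln A_{3q}+\theta_{3q}\ln(J^2\ln2/\gamma),\qquad q\in U/3 .
\]
We treat the indices $2^k\le j<2^{k+1}$ at stage $k=0,1,\dots$, correcting each time the error left by the earlier stages.

Let $M_k$ be the largest integer $M\le k$ with $j_0(M)\le2^k$; it is non-decreasing and tends to infinity. Let $\mathcal L_k$ be the set of functions with Lipschitz constant at most $2^{\alpha k}/4$ which vanish at $0$, at $1$ and outside $[-M_k,M_k]$. These sets increase with $k$. Fix a translation-invariant metric for locally uniform convergence on $U/3$.

Start from $F_0=e_0=0$. At stage $k$, choose $F_{k+1}\in\mathcal L_k$ whose distance to
\[
 f_k=F(2^{k+1},\cdot)-e_k
\]
is within $2^{-k}$ of the infimum over $\mathcal L_k$. Put
\[
 \psi_k=\frac{F_{k+1}-F_k}{s_k},\qquad s_k=\sum_{2^k\le j<2^{k+1}}\frac1j\ge\ln2 .
\]
The Lipschitz constant of $\psi_k$ is at most $2^{\alpha k}$, so we can use (\ref{approx}) with $\psi=\psi_k$ for every $j$ of this stage. Finally define $e_{k+1}$ by
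\begin{equation}\label{e}
 \sum_{j<2^{k+1}}\ln(1+t_j)=F_{k+1}+e_{k+1}.
\end{equation}
By (\ref{approx}), $|e_{k+1}-e_k|\le2^{-\alpha k}$ everywhere. The $e_k$ are thus continuous functions which converge uniformly, so they are bounded and locally equicontinuous. They vanish at $0$ and $1$.

We check that the distance from $f_k$ to $\mathcal L_k$ tends to zero. Given a compact subset of $U/3$, multiply $f_k$ by a fixed Lipschitz cut-off, equal to one on this subset and compactly supported in $U/3$. The product is $O(k)$, and it vanishes at $0$ and $1$ by (\ref{03}). Interpolate it linearly between the multiples of $\delta_k=1/\lceil2^{\alpha k/2}\rceil$. The interpolant has Lipschitz constant $O(k2^{\alpha k/2})$, so it belongs to $\mathcal L_k$ for large $k$. The interpolation error is $O(k\,\omega(3\delta_k))+o(1)$, which tends to zero because $\theta$ is regular.

It follows that $F_k+e_k-F(2^k,\cdot)\to0$ locally uniformly on $U/3$. Taking differences and using $s_k\to\ln2$, we find $\psi_k\to2\theta_{3q}$, and hence $j\ln(1+t_j)\to2\theta_{3q}$, locally uniformly. This verifies the hypothesis of (\ref{sum}). It also lets us pass from the dyadic values in (\ref{e}) to all $J$:
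\[
 \sum_{j<J}\ln(1+t_j)=F(J,\cdot)+o(1).
\]
By (\ref{sum}), the cascade satisfies (\ref{S}) locally uniformly on $U$.

\paragraph{Decay of correlations.}
Consider two groups of $N$ consecutive multipliers, separated by a gap of $n$ steps, and put $j_1=n^{1/4}$. By (\ref{Phi}), $\Phi_j$ vanishes within a distance $cj^{-3\alpha}$ of $u(0)$, with $c$ independent of $M$. By Hoeffding's inequality, the law of a block of strand $j$ is within $2\exp(-cm_jj^{-6\alpha})\le2\exp(-cj^{1/3})$ of $\nu^{\otimes r_j}$ in total variation. At most $2N$ blocks meet the two groups. We may therefore replace all strands with $j>j_1$ by independent sequences, at a cost $CN\exp(-cn^{1/12})$.

For $j\le j_1$, let $N_j$ now count the labels $j$ in the gap. Its mean is at least $\gamma\sqrt n\,(r_j-1)$. So, except with probability $C\exp(-c\sqrt n)$, all these $N_j$ exceed $r_j$, and the two groups use different blocks. The second group then depends on the first only through the phases of these strands, which have advanced by $N_j$ modulo $r_j$.

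The Fourier coefficients of the joint law of these residues are $z^n$, where
\[
 z=\beta_\star+\sum_{j\le j_1}\beta_j\xi_j,\qquad\xi_j^{r_j}=1,\qquad
 \beta_\star=\sum_{j>j_1}\beta_j\ge cj_1^{-1/2}.
\]
We have $1-|z|^2\ge2\beta_\star\sum_j\beta_j(1-\mathrm{Re}\,\xi_j)$. Each $\xi_j\ne1$ contributes at least $c\beta_\star\beta_j/r_j^2\ge cj_1^{-3}$ to the right-hand side. The moduli of the non-trivial coefficients thus sum to at most
\[
 \prod_{j\le j_1}\big(1+r_j\ue^{-cn^{1/4}}\big)-1\le C\ue^{-cn^{1/4}/2}.
\]
This bounds the total variation distance of the residues from the uniform law. Altogether, the joint law of the two groups differs in total variation from the product of its marginals by at most
\begin{equation}\label{mix}
 CN\exp(-cn^{1/12}).
\end{equation}

We can now collect what has been proved. The necessity part comes from Result~\ref{r1}, applied on each component of $U$, and from $S_0=1$, $S_3=\ell/\ell_0$.

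\begin{result}\label{r3}
Let $\nu$ be a law on $(0,\infty)$ with unit mean, finite moments of all real orders and at least three points in its support. Let $\zeta_p$ be given by (\ref{zeta}), and let $A>0$ and $\theta$ be functions on an open set $U\subset\mathbb R$. There is a scale-invariant cascade with multipliers of law $\nu$ which satisfies (\ref{S}) locally uniformly on $U$ if and only if $A$ is continuous, $\theta$ is regular and (\ref{03}) holds. For any $K$, the cascade can be chosen so that any $K$ multipliers are independent and the mixing bound (\ref{mix}) holds.
\end{result}

Three points in the support are needed. With only two, (\ref{mart}) fixes the conditional law of each multiplier, so the multipliers are independent and there are no logarithms.

When $\nu$ is symmetric under $W\mapsto2-W$, the cascade can be made exactly conservative. Choose $\Omega_2$ symmetric about $1$ and $g=\mathbf 1_{\Omega_2}-\nu(\Omega_2)$. The conditional law of a multiplier given the earlier ones has a density $1+ag$, and so is symmetric. We may then give the multiplier $W$ to four daughter cubes and $2-W$ to the other four, without changing the law along any branch. In this case $\varepsilon_\ell$ is the true average, over a cube, of the dissipation at any finer scale.

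\section{Consequences for multifractal turbulence}
\label{sec:end}

In the language of singularities, Result~\ref{r1} replaces (\ref{FMMY}) by
\begin{equation}\label{final}
 P_\ell(\ud h)\simeq A_p\,\sqrt{\frac{|D''(h)|}{2\pi}}\;
 \Big(\ln\frac{\ell_0}{\ell}\Big)^{1/2+\theta_p}
 \Big(\frac{\ell}{\ell_0}\Big)^{3-D(h)}\ud h,\qquad p=D'(h),
\end{equation}
in the averaged sense of (\ref{P}). The square root found by FMMY thus holds well beyond independent multipliers: it accompanies pure power-law scaling over any interval of orders. But it is equivalent to such scaling, and cannot be deduced from the third order alone. Normalization and the four-fifths law fix the power of the logarithm at the two points $h_0$ and $h_3$. If this power is assumed not to depend on $h$, the conclusion of FMMY follows. Otherwise, by Result~\ref{r3}, it can be any regular function.

An extreme case is obtained with $U=\mathbb R\setminus\{0,3\}$, $\theta_p=-1/2$ and $A_p=\sqrt{2\pi}\sigma_p$. The factor $L^{-1/2}$ of the naive saddle-point calculation is then present at every order except $0$ and $3$. Away from $h_0$ and $h_3$ the averaged probability is simply $(\ell/\ell_0)^{3-D(h)}\ud h$, with no logarithm. Yet the four-fifths law holds exactly at every step of the cascade.

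The square root was first obtained by \citet{MS89} from normalization, and a similar correction was proposed by \citet{WS88}. Refined large deviations for dependent variables are known for suitable Markov chains \citep{KM03}, and under hypotheses on moments of complex order \citep{CS93,FMN16}. Local limit theorems on intermediate windows were derived from such hypotheses by \citet{DMN19}. The tilting argument behind Result~\ref{r1} is classical. What Result~\ref{r2} adds is that real orders suffice, and that the remainder sets an optimal resolution. A logarithmic dependence on the remainder is familiar from Tauberian remainder theory \citep[see][]{Ko04}.

Stationary, correlated multipliers have been studied by \citet{BBP93} and \citet{ECC03}. \citet{M22} relates them to a hidden symmetry of the equations of motion and obtains the exponents from Perron--Frobenius eigenvalues. Result~\ref{r3} shows that stationarity does not by itself exclude logarithms, even when correlations decay faster than any power of the number of steps. \citet{Fr26} has noted that moving Poisson jumps within blocks of steps leaves the log-Poisson exponents unchanged; the same principle keeps the exponents fixed in our constructions. Blocks with a dependence invisible to any $K$ variables were used by \citet{BP09} against the central limit theorem, and the counts in (\ref{prod}) form the urn scheme of \citet{Ka67}. Finally, \citet{H26} has characterized the exponents $\zeta_p$ compatible with the signed four-fifths law for bounded increments, the distribution being chosen separately at each scale and slowly varying factors being allowed. He also finds a logarithm in Burgers flow at the instant of breaking, at the order where $\zeta_p$ has a corner. The logarithms found here fill whole intervals of orders on which $\zeta_p$ is analytic.

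Like those of FMMY, our results concern the multifractal formalism and cascade models. They do not tell whether solutions of the Navier--Stokes equations have $\theta_p\ne0$. They show that a proof of $\theta_p=0$ must use more than the scale invariance of the multipliers and the four-fifths law.

\end{document}
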